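# The convergence of the replica symmetry breaking scheme in the Ising spin glass on random regular graph

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the free energy of the $\pm1$ Ising spin glass on a random regular graph, computed with $r$ steps of replica symmetry breaking (RSB), approaches the full-RSB free energy introduced by Concetti. If the connectivity is three or even, we prove that the difference is of exact order $r^{-4}$ at every positive temperature below the critical one. In particular, for these connectivities no finite number of steps gives the true free energy anywhere in the spin glass phase. For the other connectivities we prove that the difference is $O(r^{-3})$ at every positive temperature.

The upper bound follows from an estimate of the cost of removing one level of the hierarchy. The lower bound follows from a quartic stability inequality for optimal order parameters.

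## Introduction

Since the works of Edwards and Anderson [1] and of Sherrington and Kirkpatrick (SK) [2], a central problem of spin glass theory has been the computation of the free energy. Parisi [3] approached the SK model through a sequence of approximations with $r$ steps of RSB. Talagrand [4] proved that their limit, the full-RSB solution, is exact. The limit is really needed: no finite $r$ suffices at zero temperature [5], or at any temperature below the critical one [6]. Numerical work at zero temperature indicates an error of order $r^{-4}$ [7].

Mézard and Parisi [8] carried the scheme over to sparse graphs. There the order parameter is a tower of distributions whose height grows with $r$, and each approximation bounds the free energy from one side [9, 10, 11].

For the random regular graph, Concetti [12] placed all these approximations inside a single full-RSB functional, defined through backward stochastic differential equations. He proved in [13] that its infimum is also a bound, at least as good as every finite-step bound. This comparison is a non-strict inequality, and whether some finite number of steps is exact is recorded in [13] as an open question.

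For Poisson degrees, the infimum over all $r$ has recently been proved to equal the free energy [14, 15]. That formula does not say whether a finite $r$ suffices, or how fast the approximations converge.

In this paper we answer both questions on the random regular graph of connectivity three or even, throughout the spin glass phase. The $r$-RSB value exceeds the full-RSB value by an amount of exact order $r^{-4}$.

Two ingredients come from earlier work. The positivity of the edge term underlies the bounds of [9, 10]. We combine it with the composition of cavity fields in the manner of harmonic analysis on semigroups [16]. A related convexity property of fully connected models was found in [17, 18].

Part I presents the model and the results. In Part II, Chapter 2 derives the self-consistency equation, and Chapter 3 studies the dependence of the free energy on one level. Chapters 4 and 5 prove the upper and the lower bound.

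# Part I. Preliminaries

## 1. The RSB free energy

In this chapter we define the variational problem, recall three facts about Ruelle cascades, and state the results.

### 1.1 The model

Take a $c$-regular graph on $N$ vertices from the configuration model, with $c\ge3$, and independent fair couplings $J_{ij}=\pm1$. We work with the pressure
$$f_N=\frac1N\,\mathbb E\log\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\beta\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j\Big).$$
Put $\theta=\tanh\beta$. The critical point $\beta_c$ is given by $(c-1)\theta^2=1$. The letters $C$ and $\kappa$ denote positive constants that depend only on $c$ and $\beta$.

### 1.2 The RSB expectation

A *grid* is a finite set $X=\{x_1<\dots<x_K\}\subset(0,1)$. We put $x_0=0$ and $x_{K+1}=1$.

A *message* on $X$ is a measurable function $y(w_0,\dots,w_K)\in[-1,1]$ of independent uniform variables. The variable $w_j$ is the level attached to $x_j$. Only the tower of conditional laws of $y$ matters, so we may also use variables with general transition kernels. All messages are assumed to be symmetric: $y$ and $-y$ have the same tower. A message on $X$ is also a message on any larger grid. A convex combination of messages is realized by a random choice at level $0$.

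Let $\Psi$ be a bounded function of the variables of finitely many independent messages. As in [12], we call $\Psi$ a *claim*. Its *RSB expectation* is $\Sigma(\Psi)=\mathbb E\Psi_0$, where
$$\Psi_K=\Psi,\qquad \Psi_{j-1}=\mathcal E_{x_j}\Psi_j,\qquad \mathcal E_xg=\frac1x\log \mathbb E\,e^{xg},$$
and $\mathcal E_{x_j}$ averages over the variables of level $j$. We read $\mathcal E_0$ as the ordinary average.

To *tilt* by $\Psi$ means to multiply the kernel of each level $j\ge1$ by $e^{x_j(\Psi_j-\Psi_{j-1})}$. Write $\Sigma^\Psi$ for the RSB expectation with tilted kernels. Induction on the levels gives
$$\Sigma(\Psi+\Psi')=\Sigma(\Psi)+\Sigma^\Psi(\Psi').\tag{1.1}$$
It also shows that successive tilts compose, and that tilting by a sum of functions of independent groups of messages keeps the groups independent. By summation by parts, the tilted density of the levels up to $j$ lies between $e^{-2\|\Psi\|_\infty}$ and $e^{2\|\Psi\|_\infty}$.

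### 1.3 Ruelle cascades

Attach independent copies of the variables of level $j$ to the vertices of depth $j$ of the Ruelle cascade with parameters $x_1,\dots,x_K$. Let $\langle\cdot\rangle$ be the average over independent leaves, called replicas. We use the following facts, from [19] and [20, Chapters 2 and 4].

**(R1)** For each $n$ there is a random *genealogy* $\tau=(\pi_s)_{0<s<1}$ of partitions of $\{1,\dots,n\}$, which become finer as $s$ increases. Its law is exchangeable and consistent under restriction, and two given replicas separate at a uniform time. For every grid, $(\pi_{x_1},\dots,\pi_{x_K})$ has the law of the partitions of $n$ replicas by their ancestors in the cascade.

**(R2)** $\Sigma(\Psi)=\mathbb E\log\langle e^\Psi\rangle$.

**(R3)** Multiply the weights of the cascade by $e^\Psi$ and normalize them. The averaged joint law of the genealogy and the variables of $n$ replicas is then the one given by the original weights and the tilted kernels.

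The *multi-overlaps* of a message $\lambda$ are
$$Q^n_\lambda(\tau)=\mathbb E[y^1\cdots y^n\mid\tau].$$
They vanish for odd $n$. As a function of the separation time, $Q^2_\lambda$ is the Parisi function $q_\lambda(s)$.

### 1.4 Formulation of the problem

Let
$$Z(y_1,\dots,y_n)=\frac12\prod_i(1+y_i)+\frac12\prod_i(1-y_i).$$
For a message $\eta$ with independent copies $m_i$, the cavity magnetizations, the free energy functional is
$$\Phi(\eta)=\Sigma\big(\log Z(\theta m_1,\dots,\theta m_c)\big)-\frac c2\,\Sigma\big(\log(1+\theta m_1m_2)\big).$$
The signs of the couplings have been absorbed into the symmetry of $\eta$. Define
$$P(X)=\inf_{\eta\text{ on }X}\Phi(\eta),\qquad P_r=\inf_{|X|\le r}P(X),\qquad P_\infty=\inf_rP_r.$$

Up to an additive constant, $P_\infty$ is the infimum of Concetti's full-RSB functional. Indeed, that functional is continuous in the Parisi order parameter for the uniform norm, and it reduces to the recursion above when the order parameter is piecewise constant [12, Section 5.3]. The $r$-RSB bound of [11, Theorem 3], applied for every $r$, gives
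$$\limsup_{N\to\infty}f_N\le\log2+\frac c2\log\cosh\beta+P_\infty.\tag{1.2}$$

**Theorem 1.1.** *For all $c\ge3$, $\beta>0$ and $r\ge1$ we have $P_r-P_\infty\le Cr^{-3}$. If $c=3$ or $c$ is even, then $P_r-P_\infty\le Cr^{-4}$.*

**Theorem 1.2.** *Let $c=3$ or $c$ even, and let $\beta>\beta_c$. Then, for all $r\ge1$,*
$$\kappa r^{-4}\le P_r-P_\infty\le Cr^{-4}.$$

**Corollary 1.3.** *Under the assumptions of Theorem 1.2, every $r$-RSB bound exceeds $\limsup f_N$ by at least $\kappa r^{-4}$. Moreover, there is a function $q_\infty$ such that the minimizer $\eta$ on any grid $X$ satisfies*
$$\|q_\eta-q_\infty\|_{L^2(0,1)}\le C\,(P(X)-P_\infty)^{1/4}.$$

# Part II. From discrete to full replica symmetry breaking

## 2. The self-consistency equation

In the first section we organize the vertex terms into an algebra with a scalar product. In the second we derive the equation of the minimizers. The third describes the response to a strong field, which is used for the lower bound.

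### 2.1 Products of messages

Consider formal commutative polynomials in messages with $\sup|y|<1$. For a monomial $M=\lambda_1\cdots\lambda_n$, take independent messages $y_i$ with laws $\lambda_i$ and put
$$V(M)=\Sigma\big(\log Z(y_1,\dots,y_n)\big).$$
Thus $V$ vanishes on the empty monomial $1$ and on single messages.

The *output* of $M$ is the message $y_M=\tanh\sum_i\operatorname{atanh}y_i$, with kernels tilted by $\log Z$. Let $Q^n_M$ be its multi-overlaps. We extend $V$ and $Q^n$ linearly. A convex combination of messages may be read either as a message or as a polynomial, since level $0$ is not tilted and is averaged linearly.

A polynomial is *balanced* if its coefficients sum to zero. Define
$$(f,g)=\sum_{n\text{ even}}\frac1n\,\mathbb E\,Q_f^nQ_g^n,\qquad\|f\|^2=(f,f).$$
Let $\|\cdot\|_T$ and $\|\cdot\|_{T^{-1}}$ be the norms with the additional weights $\theta^n$ and $\theta^{-n}$ in this sum. Then $|(f,g)|\le\|f\|_T\|g\|_{T^{-1}}$.

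**Lemma 2.1.** *For monomials,*
$$V(MM')=V(M)+V(M')-(M,M').\tag{2.1}$$
*If $f$ and $g$ are balanced, then $-V(fg)=(f,g)$. Moreover, $\|f\lambda\|\le\|f\|$ for every message $\lambda$.*

*Proof.* The polynomial $Z$ of $MM'$ is the product of those of $M$ and $M'$ and of $1+y_My_{M'}$. Apply (1.1), then (R2), and expand $\log(1+\langle y_My_{M'}\rangle)$ in powers. This gives (2.1) and hence the second claim.

It follows that $\|f\lambda^k\|^2=(f,f\lambda^{2k})\le\|f\|\,\|f\lambda^{2k}\|$. Iterating,
$$\|f\lambda\|\le\|f\|^{1-2^{-n}}\|f\lambda^{2^n}\|^{2^{-n}}.$$
The quantity $\|f\lambda^k\|^2=|V(f^2\lambda^{2k})|$ grows at most linearly in $k$, so we conclude by letting $n\to\infty$. ∎

### 2.2 The stationary condition

Let $T\eta$ be the message $\theta m$, and write $\mu=T\eta$. The same expansion of the edge term gives
$$\Phi(\eta)=V(\mu^c)+\frac c2\|\eta\|_T^2 .$$

**Lemma 2.2.** *Every message $\eta$ on $X$ satisfies*
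$$\|\eta-\mu^{c-1}\|_T^2\le2\big(\Phi(\eta)-P(X)\big).\tag{2.2}$$
*The infimum $P(X)$ is attained. At a minimizer,*
$$Q^n_\eta=Q^n_{\mu^{c-1}}\quad\text{for all }n,\tag{2.3}$$
*and the derivative of $\Phi$ vanishes in the direction of any message on any grid.*

*Proof.* Let $\zeta$ be a difference of two messages. By (2.1), the first derivative of $\Phi$ in the direction $\zeta$ is $c\,(\zeta,\eta-\mu^{c-1})_T$. The second derivative is
$$c(c-1)V\big((T\zeta)^2\mu^{c-2}\big)+c\|\zeta\|_T^2 ,$$
whose modulus is at most $c^2\|\zeta\|_T^2$ by Lemma 2.1.

Let $\xi$ be the output of $\mu^{c-1}$ and take $\zeta=\xi-\eta$. Then $\Phi(\eta+\zeta/c)\le\Phi(\eta)-\frac12\|\zeta\|_T^2$, which is (2.2).

The towers on a fixed grid form a compact space in the iterated weak topology, and $\Phi$ is continuous by induction on the levels. So a minimizer exists, and the other claims follow. ∎

At a minimizer, the proof shows that $\Phi$ is constant on the segment from $\eta$ to $\xi$. The message $\xi$ is therefore a minimizer with the same multi-overlaps. From now on we take minimizers with $|m|\le\tanh((c-1)\beta)<1$.

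### 2.3 Response to a strong field

For a message $\lambda$, tilt by $\log(1+y)$ and put $v=(1-y)/(1+y)$. Define the *tilted overlaps*
$$U^n_\lambda(\tau)=\widetilde{\mathbb E}[v^1\cdots v^n\mid\tau].$$
We extend $U^n$ to polynomials multiplicatively and linearly.

For $0<z<1$, let $g_z$ be the message $\pm(1-z)/(1+z)$, with the sign chosen at level $0$. By the symmetry of the other messages we may fix this sign to be positive. For a monomial $Mg_z$ we then have
$$\log Z=-\log(1+z)+\sum_i\log(1+y_i)+\log\Big(1+z\prod_iv_i\Big).$$
Apply (1.1) and (R2). If $f$ is a sum of products of two balanced polynomials, the contributions of the first two terms cancel. Hence, for small $z$,
$$V(fg_z)=\sum_{n\ge1}\frac{(-1)^{n+1}z^n}{n}\,\mathbb E\,U_f^n.\tag{2.4}$$

**Lemma 2.3.** *Let $\nu$ be a balanced combination of messages with $\|Q_\nu^k\|_2\le A\varrho^k$ for all $k\ge1$, where $\varrho<1$. Let $M$ be a monomial with $|y_M|\le b<1$. Then*
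$$\|U_\nu^n\|_2\le A\Big(\frac{1+\varrho}{1-\varrho}\Big)^n,\qquad\|Q^n_{\nu M}\|_2\le A\Big(\frac{b+\varrho}{1-\varrho}\Big)^n .$$
*In particular, for every balanced combination $\zeta$ of messages,*
$$\|U^n_{T\zeta}\|_2\le C^n\|\zeta\|_T.\tag{2.5}$$

*Proof.* Let $\varphi$ be a function of the genealogy of $n$ replicas with $\|\varphi\|_2=1$. By (R3),
$$\mathbb E\,\varphi U_\lambda^n=\mathbb E\frac{\langle\varphi\prod_\ell(1-y^\ell)\rangle}{\langle1+y\rangle^n},\qquad\mathbb E\,\varphi Q^n_{\lambda M}=\mathbb E\frac{\langle\varphi\prod_\ell(y^\ell+y_M^\ell)\rangle}{\langle1+yy_M\rangle^n}.$$
Expand in powers of $y$, using new replicas for the denominators, and replace $\lambda$ by $\nu$. The terms of degree zero cancel. A term of degree $k$ involves $k$ distinct replicas, so Cauchy–Schwarz bounds it by $A\varrho^k$ times the supremum of its coefficient. Summing gives the two bounds.

For (2.5), use $\|Q^k_{T\zeta}\|_2\le\sqrt k\,\theta^{k/2}\|\zeta\|_T\le C\theta^{k/4}\|\zeta\|_T$. ∎

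## 3. Analytical properties of the RSB expectation

In this chapter we move one level of the hierarchy. We assign to each level a size, and show that the sizes have a bounded sum. We then bound the terms in which several messages move together. All constants are uniform in the grid.

### 3.1 The size of a level

Fix a message $\eta$ on $X$ and a level $1\le j\le K$. Put $x=x_j$, and let $x_{j-1}\le x-\Delta<x+\Delta\le x_{j+1}$.

For $|s|\le\Delta$, let $\eta_s$ be obtained by attaching $w_j$ to $x+s$. Levels attached to the same point merge. A level attached to $1$ is removed by averaging $m$ over it, which is exact because $Z$ is affine in each argument.

Fix $h>0$ with $(\theta+3h)/(1-2h)<\sqrt\theta$ and $h<1/2$. We consider the claims
$$\Psi=\log Z(\theta_1m_1,\dots,\theta_nm_n),\qquad n\le c+2,$$
where the $m_i$ are independent messages on $X$, each $\theta_i$ belongs to $\{\theta,h,1\}$, and at most one $\theta_i$ equals $1$. There are constants $Z_*$ and $\rho<1$ such that $0\le1-Z/Z_*\le\rho$ on $[-1,1]^n$ in all these cases. The vertex and edge claims of $\Phi$ are of this form.

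Let $E_i$ be the average over the level-$j$ variable of message $i$. For $t\in[0,1]^n$, put
$$Y=\frac{e^{x\Psi_j}-1}{x},\qquad Y_t=\prod_i\big(E_i+t_i(1-E_i)\big)Y.$$
Message $i$ is *off* if $t_i=0$ and *on* if $t_i=1$. We write $\partial_i=\partial/\partial t_i$ and $\partial_B=\prod_{i\in B}\partial_i$.

**Lemma 3.1.** *For each level $j$ there is a function $d=d_j(w_0,\dots,w_j)\ge0$ with the following properties. The sizes $\delta_j=\mathbb E\,d_j^2$ satisfy $\sum_j\delta_j\le C$. If the messages $i\ne k$ are copies of $\eta$, then*
$$|\partial_iY_t|\le Cd^{(i)},\qquad|\partial_i\partial_kY_t|\le Cd^{(i)}d^{(k)},\tag{3.1}$$
*where $d^{(i)}$ is $d$ evaluated on the variables of message $i$.*

*Proof.* Give the history $\mathbf w=(w_0,\dots,w_j)$ to $p$ replicas, and generate the higher levels according to a genealogy $\tau$. Then draw conditionally independent spins $\sigma^1,\dots,\sigma^p$ with means $m^1,\dots,m^p$. Let $\mathcal L_\tau(\mathbf w)$ be the law of these spins.

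For histories that differ only at level $j$, put
$$d(\mathbf w,\mathbf w')^2=\sum_{p\ge1}\rho^p\,\mathbb E_\tau\|\mathcal L_\tau(\mathbf w)-\mathcal L_\tau(\mathbf w')\|_1^2 .$$
Let $d(\mathbf w)$ be the average of $d(\mathbf w,\mathbf w')$ over $w_j'$.

Apply (R2) to the levels above $j$. Since $Z$ is affine in each argument,
$$\Psi_j=\log Z_*-\sum_{p\ge1}\frac1p\,\mathbb E_\tau\int\prod_{\ell\le p}\Big(1-\frac{Z(\theta_1\sigma_1^\ell,\dots,\theta_n\sigma_n^\ell)}{Z_*}\Big)\prod_id\mathcal L_\tau(\mathbf w_i).$$
The integrand lies in $[0,\rho^p]$. By Cauchy–Schwarz, a difference of $\Psi_j$ in message $i$ is at most $Cd(\mathbf w_i,\mathbf w_i')$. A mixed difference in messages $i$ and $k$ is at most $d(\mathbf w_i,\mathbf w_i')\,d(\mathbf w_k,\mathbf w_k')$. The same bounds hold for $Y$, up to a constant, and averaging gives (3.1).

It remains to sum the sizes. The law $\mathcal L_\tau(\mathbf w)$ is a product over the blocks of $\pi_{x_{j+1}}$, or over single replicas if $j=K$. The replicas of one block also share their history up to level $j$ in the full genealogy. The triangle inequality and Pinsker's inequality therefore give, for fixed $\tau$,
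$$\mathbb E\|\mathcal L_\tau(\mathbf w)-\mathcal L_\tau(\mathbf w')\|_1^2\le8p\sum_{\ell\le p}I\big(w_j^\ell\,;\,\sigma^1,\dots,\sigma^p\ \big|\ w_0^\ell,\dots,w_{j-1}^\ell\big),$$
where the mutual information is computed in the full genealogy. By the chain rule, each of these informations sums over $j$ to at most $p\log2$. Hence $\sum_j\delta_j\le8\log2\sum_pp^3\rho^p$. ∎

### 3.2 Terms with several messages

Write $\delta=\delta_j$. For the vertex claim, put
$$\Theta=\mathbb E\big[(1-E_1)(1-E_2)(1-E_3)Y\big]^2 .$$
By Jensen's inequality and exchangeability, $\mathbb E(\partial_AY_t)^2\le\Theta$ whenever $|A|=3$.

For $\mathbf s\in[-\Delta,\Delta]^n$, define $W(\mathbf s,t)$ as follows. Start from $x^{-1}\log(1+xY_t)$. Apply $\mathcal E_{x+s_i}$ to the level-$j$ variable of each message $i$, in decreasing order of $s_i$. Then continue the recursion through the levels $j-1,\dots,0$.

When all messages are on, $W(\mathbf s)=W(\mathbf s,\mathbf 1)$ is the RSB expectation with displaced levels. When message $i$ is off, $W$ does not depend on $s_i$.

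**Lemma 3.2.** *Let $G(t)$ be a fixed linear combination of the functions $\partial_\epsilon^lW(\epsilon\mathbf e,t)$, with $l\le3$, $\mathbf e\in\{-1,0,1\}^n$ and $0\le\epsilon\le\Delta$. Let $I$ be a set of copies of $\eta$, and keep the other messages on. Suppose that $G$ vanishes at every point of $\{0,1\}^I$ with fewer than $k$ messages on. Then*
$$|G(\mathbf 1)|\le\begin{cases}C\delta,&k=1,\\C\delta^2,&k=2,\\C(\delta^3+\Theta),&k=3,\text{ for the vertex claim.}\end{cases}$$

*Proof.* Let $\nabla_A$ be the mixed difference between $t_i=1$ and $t_i=0$, over $i\in A$. By inclusion–exclusion, $G(\mathbf 1)$ is a signed sum of a bounded number of differences $\nabla_AG$ with $|A|=k$.

At $t_i=0$ we have $\partial_iG=0$. Indeed, $(1-E_i)Y$ has zero mean in the level-$j$ variable of message $i$, and nothing else depends on that variable. Therefore
$$\nabla_AG=\int_{[0,1]^A}\prod_{i\in A}(1-t_i)\ \partial_A^2G\ dt.\tag{3.2}$$

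The function $W$ is built from $Y_t$ by a bounded number of partial averages and smooth maps, followed by the recursion through the lower levels. The smooth maps are $(a,u)\mapsto(e^{au}-1)/a$ and its inverse in $u$. Their derivatives are bounded on the relevant compact sets, including at $a=0$. By (R2), the recursion through the lower levels is $g\mapsto\mathbb E\log\langle e^g\rangle$. Its derivatives are cumulants, hence sums of replica averages with bounded densities.

The chain rule thus bounds $|\partial_A^2G|$ by a bounded number of terms of the form
$$C\,\mathbb E\prod_B|\partial_BY_t(\omega^B)|.\tag{3.3}$$
Since $Y_t$ is affine in each $t_i$, the $B$ are nonempty subsets of $A$ that cover each index exactly twice. The $\omega^B$ are copies of the collection of all variables. Given the genealogy, each copy has the original law, and different messages are independent.

If all the sets $B$ have at most two elements, (3.1) bounds the product by two factors $d^{(i)}$ for each $i\in A$. Independence and Cauchy–Schwarz then give $C\delta^k$.

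Otherwise $k=3$ and one set equals $A$. The remaining sets form a partition of $A$, so the mean square of their product is at most $\Theta$ or $C\delta^3$. Cauchy–Schwarz gives $C(\delta^3+\Theta)$. ∎

### 3.3 First derivative

For a set $S$ of messages, let $Y_S$ be $Y_t$ with exactly the messages of $S$ on. Put $\mathcal R_S=(1+xY_S)/(1+xY_\emptyset)$ and define the entropy
$$D(S)=x^{-2}\,\widetilde{\mathbb E}\,[\mathcal R_S\log\mathcal R_S],$$
where the levels below $j$ are tilted by $\Psi$.

Let $S_-$ and $S_0$ be the sets where $e_i=-1$ and $e_i=0$. The formula
$$\partial_x\mathcal E_xg=x^{-2}\,\mathbb E[\mathcal R\log\mathcal R],\qquad\mathcal R=e^{x(g-\mathcal E_xg)},$$
and the chain rule give
$$\partial_\epsilon W(\epsilon\mathbf e)\big|_{\epsilon=0}=D(\{1,\dots,n\})-D(S_-)-D(S_-\cup S_0).\tag{3.4}$$

**Lemma 3.3.** *For the vertex claim, let $A=\{1,2,3\}$ and $S\subset\{4,\dots,c\}$. The third difference $\nabla_AD(S)$ satisfies*
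$$-C\delta^3\le\nabla_AD(S)\le C(\delta^3+\Theta).$$
*For $S=\{4,\dots,c\}$, it is at least $\kappa\Theta-C\delta^3$.*

*Proof.* Let $H(u)=x^{-2}[(1+xu)\log(1+xu)-xu]$. Then $D(S)=\mathbb E\,\varpi\,[H(Y_S)-H(Y_\emptyset)]$, where the weight $\varpi$ depends only on the lower levels and lies in $[\kappa,C]$. On the range of $Y_t$ we have $H''(u)=(1+xu)^{-1}\in[\kappa,C]$, and the higher derivatives are bounded.

Apply (3.2). In the chain rule for $\partial_A^2H(Y_t)$, the terms with two sets equal to $A$ sum to $4H''(Y_t)(\partial_AY_t)^2$. Every other term contains $\partial_AY_t$ at most once. By (3.1), for any $\varepsilon>0$ its modulus is at most
$$\varepsilon(\partial_AY_t)^2+C_\varepsilon\prod_{i\in A}(d^{(i)})^2 .$$
Choose $\varepsilon$ small and take expectations. For $S=\{4,\dots,c\}$ we have $\mathbb E(\partial_AY_t)^2=\Theta$. ∎

## 4. The upper bound

In the first section we remove one level by sending it at random to one of its two neighbours. In the second we choose a grid on which this estimate proves Theorem 1.1.

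### 4.1 Removal of a level

Put
$$\bar\eta_\epsilon=\tfrac12(\eta_{-\epsilon}+\eta_\epsilon),\qquad\zeta_\epsilon=\tfrac12(\eta_{-\epsilon}-\eta_\epsilon),\qquad\bar\mu_\epsilon=T\bar\eta_\epsilon,\qquad\nu_\epsilon=T\zeta_\epsilon .$$

**Proposition 4.1.** *Let $\eta$ be a minimizer on $X$, and suppose that $x_{j\pm1}=x\pm\Delta$. Then $\bar\eta_\Delta$ is a message on $X\setminus\{x\}$, and*
$$\Phi(\bar\eta_\Delta)-\Phi(\eta)\le C\Delta\,\delta^2(\Delta+\delta).$$
*If $c=3$ or $c$ is even, then*
$$\Phi(\bar\eta_\Delta)-\Phi(\eta)\le C\Delta^2\delta^2(\Delta+\delta).\tag{4.1}$$

*Proof.* Superscripts v and e refer to the vertex and edge claims. Write $D_k$ and $D_k^{\rm e}$ for their entropies on sets of $k$ messages.

*Step 1: the terms with one message cancel.* By (2.1) and (2.3), $V(\lambda\mu^{c-1})=V(\mu^{c-1})+V(\lambda\eta)$ for every message $\lambda$. Taking $\lambda=T\eta_s$, we see that moving a single message changes $W^{\rm v}$ and $W^{\rm e}$ by the same amount. By (3.4), the two one-sided derivatives of this identity are
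$$D_1^{\rm e}=D_1,\qquad D_2^{\rm e}-D_1^{\rm e}=D_c-D_{c-1}.\tag{4.2}$$

For either claim, let $\mathbf 1_i$ be the $i$-th coordinate vector and put
$$R_{\mathbf e}(\epsilon)=W(\epsilon\mathbf e)-W(0)-\sum_i\big[W(\epsilon e_i\mathbf 1_i)-W(0)\big].$$
Let $R_+$ correspond to $\mathbf e=(1,\dots,1)$, and let $\bar R$ be the average over $\mathbf e\in\{-1,1\}^n$. Then
$$\Phi(\eta_\epsilon)-\Phi(\eta)=R_+^{\rm v}-\tfrac c2R_+^{\rm e},\qquad\Phi(\bar\eta_\epsilon)-\Phi(\eta)=\bar R^{\rm v}-\tfrac c2\bar R^{\rm e}.$$
Each $R_{\mathbf e}$ vanishes when at most one message is on. By Lemma 3.2, its first three derivatives are bounded by $C\delta^2$.

*Step 2: a bound on $\Theta$.* Let $p(\alpha)=\sum_k\binom ck\alpha^k(1-\alpha)^{c-k}D_k$. By (3.4) and (4.2),
$$\partial_\epsilon\Phi(\eta_\epsilon)\big|_0=D_c-\tfrac c2D_2^{\rm e}=p(1)-p(0)-\frac{p'(0)+p'(1)}2=-\frac12\int_0^1\alpha(1-\alpha)p'''(\alpha)\,d\alpha.$$
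Now $p'''(\alpha)$ is $c(c-1)(c-2)$ times the mean of $\nabla_{\{1,2,3\}}D(S)$, where each of $4,\dots,c$ belongs to $S$ independently with probability $\alpha$. Lemma 3.3 shows that the derivative above is at most $C\delta^3-\kappa\Theta$.

On the other hand, $\eta_\Delta$ is a message on $X$, so $\Phi(\eta_\Delta)\ge\Phi(\eta)$. By Step 1 and Taylor's formula, the derivative is at least $-C\Delta\delta^2$. Hence
$$\Theta\le C\delta^2(\Delta+\delta).\tag{4.3}$$

*Step 3: the second derivative.* We claim that $\bar R''(0)=0$ when only two messages are on.

In that case $W$ is given by one smooth function on $\{s_1\le s_2\}$ and by another on $\{s_1\ge s_2\}$. The map $\mathbf s\mapsto-\mathbf s$ exchanges these regions and preserves the combination that defines $\bar R$. So, at second order, we may replace $W$ by the mean $a_{11}s_1^2+a_{12}s_1s_2+a_{22}s_2^2$ of the two quadratic Taylor terms. Its contribution to $\bar R$ is $\epsilon^2(a_{11}+a_{22}-a_{11}-a_{22})=0$.

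Thus the edge term has $\bar R''(0)=0$, and Lemma 3.2 bounds that of the vertex term by $C(\delta^3+\Theta)$. With (4.3) and Step 1,
$$\Phi(\bar\eta_\Delta)-\Phi(\eta)\le\Lambda\Delta+C\Delta^2\delta^2(\Delta+\delta),\qquad\Lambda=\partial_\epsilon\Phi(\bar\eta_\epsilon)\big|_0 .$$

*Step 4: the first derivative.* Write $p(\alpha)=\sum_kp_k(2\alpha-1)^k$. By (3.4) and (4.2),
$$\Lambda=p(0)+p(1)-2p(\tfrac12)-\frac{p'(1)-p'(0)}4=\sum_{k\ge4,\ k\text{ even}}(2-k)\,p_k .$$
For every $c$, Lemma 3.3 and (4.3) give $|\Lambda|\le C\sup_{[0,1]}|p'''|\le C\delta^2(\Delta+\delta)$. For $c=3$ the sum is empty.

Let $c$ be even. By (3.4), the derivative of $V\big((\bar\mu_\epsilon+(2\alpha-1)\nu_\epsilon)^c\big)$ at $\epsilon=0$ is $p(1)-2p(\alpha)$. Comparing coefficients, for even $k\ge2$,
$$2\epsilon p_k+O(\epsilon^2)=-\binom ckV\big(\bar\mu_\epsilon^{\,c-k}\nu_\epsilon^k\big)=\binom ck\big\|\bar\mu_\epsilon^{(c-k)/2}\nu_\epsilon^{k/2}\big\|^2\ge0.$$
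So $p_k\ge0$ and $\Lambda\le0$. ∎

### 4.2 Choice of the grid

*Proof of Theorem 1.1.* Put $a=4$ if $c=3$ or $c$ is even, and $a=3$ otherwise. Call a grid *dyadic* if it is obtained from $[0,1]$ by successive bisections of intervals. For $0<\omega\le1$, let $X_\omega$ minimize $P(X)+\omega|X|$ over dyadic grids, and let $E(\omega)$ be the minimum. Since $\Phi$ is continuous in the positions of the levels, $E(\omega)\to P_\infty$ as $\omega\to0$.

Put $l=\omega^{1/(a+1)}$. Call a bisected interval *terminal* if neither of its halves is bisected. Let the terminal intervals have lengths $2\Delta_i$, and let their midpoints have sizes $\delta_i$ for a minimizer on $X_\omega$.

Removing such a midpoint leaves a dyadic grid. By minimality and Proposition 4.1, $\omega\le C\Delta_i(\Delta_i+\delta_i)^a$, that is,
$$(l/\Delta_i)^{1/a}\le C(\Delta_i+\delta_i)/l .$$
By Lemma 3.1, $\sum_i(l/\Delta_i)^{1/a}\le C/l$.

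At most $2/l$ bisected intervals have length at least $l$. Every shorter one contains a terminal interval, and the $i$-th terminal interval lies in at most $\log_2^+(l/\Delta_i)\le C(l/\Delta_i)^{1/a}$ of them. Therefore
$$|X_\omega|\le C\omega^{-1/(a+1)}.$$

It follows that $E(\omega)-E(\omega/2)\le\frac\omega2|X_{\omega/2}|\le C\omega^{a/(a+1)}$. Summing over $\omega,\omega/2,\omega/4,\dots$ gives
$$P(X_\omega)-P_\infty\le C\omega^{a/(a+1)}.$$
Choose $\omega$ to be a large constant times $r^{-(a+1)}$. Then $|X_\omega|\le r$ and $P_r-P_\infty\le Cr^{-a}$. The finitely many $r$ for which this choice exceeds $1$ are covered by the boundedness of $\Phi$. ∎

## 5. The lower bound

Throughout this chapter, $c=3$ or $c$ is even. We show that the optimal tilted overlap is not constant, that nearly optimal order parameters are close to each other, and that the tilted overlap grows through small jumps. These facts together prove Theorem 1.2.

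### 5.1 Instability of the replica symmetric solution

**Lemma 5.1.** *If $\beta>\beta_c$, then $P_\infty<P_0$.*

*Proof.* For $m=\pm\epsilon$ at level $0$,
$$\Phi=\frac c4\theta^2\big(1-(c-1)\theta^2\big)\epsilon^4+O(\epsilon^6)<0$$
when $\epsilon$ is small. So a minimizer $m$ on the empty grid is not identically zero. Put $u_i=\operatorname{atanh}(\theta m_i)$. By (2.3), $m$ has the law of $\tanh(u_2+\dots+u_c)$. Its support therefore has at least three points.

Attach the variable $m$ to a small $x>0$ instead of $0$. The functional becomes
$$P_0+\frac x2\Big(\operatorname{Var}\Psi^{\rm v}-\frac c2\operatorname{Var}\Psi^{\rm e}\Big)+O(x^2).$$
Let $\Psi^{\rm v}=\sum_A\psi_A$ be the orthogonal Hoeffding decomposition in $m_1,\dots,m_c$. Up to a function of $m_2,\dots,m_c$, the claim $\Psi^{\rm v}$ equals $\log(1+\theta m_1m')$, where $m'$ has the law of $m$. So the two claims have the same component in $m_1$, and the same mean conditional variance in $m_1$. This gives
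$$\operatorname{Var}\Psi^{\rm e}=\sum_{A\ni1}\mathbb E\psi_A^2+\mathbb E\psi_{\{1\}}^2,\qquad\operatorname{Var}\Psi^{\rm v}-\frac c2\operatorname{Var}\Psi^{\rm e}=-\sum_{|A|\ge3}\Big(\frac{|A|}2-1\Big)\mathbb E\psi_A^2 .$$

Suppose that the last sum is zero. Then all third mixed differences of $\log\cosh(u_1+\dots+u_c)$ in $u_1,u_2,u_3$ vanish on the support. Such a difference is the integral of $(\log\cosh)'''$ against a symmetric unimodal weight. The weight is centred at the sum of the three midpoints and of $u_4,\dots,u_c$.

The function $(\log\cosh)'''$ is odd, and negative on $(0,\infty)$. So the integral vanishes only if the centre is $0$. Since the support has three points, we can change one midpoint and keep the others, which is a contradiction. ∎

### 5.2 Stability of the minimizers

**Proposition 5.2.** *Let $\eta_1,\eta_2$ be minimizers on two grids, and put $\mathcal D=\frac12(\Phi(\eta_1)+\Phi(\eta_2))-P_\infty$. Then*
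$$\|\eta_1-\eta_2\|_T^4\le C\mathcal D.$$

*Proof.* Put $\bar\eta=\frac12(\eta_1+\eta_2)$, $\zeta=\frac12(\eta_1-\eta_2)$, $\bar\mu=T\bar\eta$ and $\nu=T\zeta$. By (2.3) and Lemma 2.1,
$$\mathcal N:=\|\zeta\|_T^2=(\nu,\zeta)=-V(f),\qquad f=\sum_{k\ge2,\ k\text{ even}}\binom{c-1}{k-1}\bar\mu^{\,c-k}\nu^k .$$
Every term of $f$ contains $\nu^2$, and the tilted overlaps of order $n$ of the messages involved are at most $C^n$. By (2.4) and (2.5), we can fix $z$, depending only on $c$ and $\beta$, such that
$$|V(fg_z)|\le\mathcal N/4,\qquad|V(\nu^2g_z)|\le\mathcal N/4.\tag{5.1}$$

The polynomial $F(v)=\Phi(\bar\eta+v\zeta)$ has $F'(\pm1)=0$ by Lemma 2.2. The combination
$$\tfrac12\big(F(1)+F(-1)\big)-F(0)-\tfrac14\big(F'(1)-F'(-1)\big)$$
vanishes on the edge term, which is quadratic in $v$. Evaluating it on the vertex term gives
$$\mathcal D-\big(\Phi(\bar\eta)-P_\infty\big)=-\sum_{k\ge4,\ k\text{ even}}\Big(\frac k2-1\Big)\binom ckV\big(\bar\mu^{\,c-k}\nu^k\big).\tag{5.2}$$

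*The case of even $c$.* By Lemma 2.1, the right side of (5.2) is a positive combination of the squares $\|\bar\mu^{(c-k)/2}\nu^{k/2}\|^2$. So each of these is at most $\mathcal D$.

The term of $f$ with index $k$ is divisible by $\bar\mu^{(c-k')/2}\nu^{k'/2}$, where $k'=\max(k,4)$. Multiplication by $\bar\mu$ or $\nu$ is a contraction. Hence $\|f\|\le C\sqrt{\mathcal D}$, and (5.1) gives
$$\tfrac34\mathcal N\le-V\big(f(1-g_z)\big)=(f,1-g_z)\le C\sqrt{\mathcal D}.$$

*The case $c=3$.* Now (5.2) gives $\Phi(\bar\eta)-P_\infty=\mathcal D$. By (2.3), $\bar\eta-\bar\mu^2$ has the multi-overlaps of $\nu^2$. So (2.2) gives $\|\nu^2\|_T^2\le2\mathcal D$.

Also $\mathcal N=2(\nu,\nu\bar\mu)\le2\|\nu\|^2$. Hence, by (5.1),
$$(\nu^2,1-g_z)=\|\nu\|^2+V(\nu^2g_z)\ge\mathcal N/4 .$$
For any $b\in(0,1)$, the output of $g_b^2$ is an equal mixture of the zero message and $g_{b^2}$. Therefore
$$(\nu^2,1-g_{b^2})=2\|\nu\|^2-2\|\nu g_b\|^2\le4\|\nu\|^2-4(\nu,\nu g_b)=4(\nu^2,1-g_b).$$
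Taking a bounded number of square roots of $z$, we reach a value $b$ with $(1-b)/(1+b)\le\theta$. Then $\|1-g_b\|_{T^{-1}}\le C$, and
$$\kappa\mathcal N\le(\nu^2,1-g_b)\le C\|\nu^2\|_T\le C\sqrt{\mathcal D}.\qquad∎$$

### 5.3 The jumps of the tilted overlap

Let $\eta$ be a message on $X$ and $\mu=T\eta$. For $x_j<s<x_{j+1}$ we have $U^2_\mu(s)=\widetilde{\mathbb E}v_j^2$, where $v_j$ is the tilted conditional mean of $v$ given the levels up to $j$. Thus $U_\mu^2$ is a nondecreasing step function. Let $u_j$ be its jump at $x_j$.

**Proposition 5.3.** *For every $L\ge1$ there is a constant $C_L$ such that, under the assumptions of Proposition 4.1, $\delta_j\le Lu_j$ implies $u_j\le C_L\Delta$.*

*Proof.* Let $\lambda_s$ be the test message $\pm h$, with its fair sign attached to $x+s$. Put $\iota=0$ if $c=3$, and $\iota=1$ if $c$ is even. Define
$$\gamma_\epsilon=\tfrac12(\lambda_{-\epsilon}-\lambda_\epsilon),\qquad\chi_\epsilon=\gamma_\epsilon^2\,\bar\mu_\epsilon^{\,\iota},\qquad\Xi(\epsilon)=\big(\bar\eta_\epsilon-\bar\mu_\epsilon^{\,c-1},\chi_\epsilon\big).$$
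We bound $\Xi(\Delta)$ from both sides.

*Step 1: upper bound.* The overlap $Q^k_{\gamma_\Delta}$ is at most $h^k$ in modulus. It vanishes unless some pair of replicas separates in $[x-\Delta,x+\Delta]$, an event of probability at most $k^2\Delta$. Hence $\|Q^k_{\gamma_\Delta}\|_2\le\sqrt\Delta\,(2h)^k$.

Lemma 2.3, with $b=\theta+h$, and the choice of $h$ give $\|\chi_\Delta\|_{T^{-1}}\le C\sqrt\Delta$. By (2.2) and (4.1),
$$\Xi(\Delta)\le C\Delta^{3/2}\delta\,(\Delta+\delta)^{1/2}.\tag{5.3}$$

*Step 2: second derivative.* By (2.3) and Lemma 2.1,
$$\Xi(\epsilon)=-V\big((\bar\eta_\epsilon-\eta)\chi_\epsilon\big)+V\big((\bar\mu_\epsilon^{\,c-1}-\mu^{c-1})\chi_\epsilon\big).$$
Each term vanishes when the messages of its first factor are off. So $\Xi(0)=0$, and $|\Xi''|\le C\delta$ by Lemma 3.2.

*Step 3: first derivative.* In each monomial of $\chi_\epsilon$, every message is displaced by $\pm\epsilon$. Consider an additional group of messages. By (3.4), leaving the group in place gives the same first derivative as moving it all up or all down with equal probability. Writing $\mu_s=T\eta_s$, we obtain
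$$\Xi(\epsilon)=\Big(\tfrac12\big(\mu_{-\epsilon}^{c-1}+\mu_\epsilon^{c-1}\big)-\bar\mu_\epsilon^{\,c-1},\ \chi_\epsilon\Big)+O(\epsilon^2).$$
The scalar product equals
$$\sum_{k\ge2,\ k\text{ even}}\binom{c-1}k\big\|\gamma_\epsilon\nu_\epsilon^{k/2}\bar\mu_\epsilon^{(c-1-k+\iota)/2}\big\|^2\ \ge\ \|f\|^2,\qquad f=\gamma_\epsilon\nu_\epsilon\bar\mu_\epsilon^{(c-3+\iota)/2}.$$
By Lemma 2.1 and (2.4), for small $z$,
$$\|f\|^2\ge|(f,fg_z)|=\Big|\sum_{n\ge1}\frac{(-z)^n}n\,\mathbb E(U_f^n)^2\Big|.$$

We estimate the terms of this series.

- The tilted kernels are smooth in $\epsilon$. So $U^1_f=O(\epsilon)$, and the term $n=1$ is $O(\epsilon^2)$.
- For $n=2$, restrict to separation times in $(x-\epsilon,x+\epsilon)$. There $U^2_{\nu_\epsilon}\to u_j/2$ as $\epsilon\to0$, while $U^2_{\gamma_\epsilon}$ and $U^2_{\bar\mu_\epsilon}$ are at least $\kappa$. Thus $\mathbb E(U_f^2)^2\ge\kappa\epsilon u_j^2+o(\epsilon)$.
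- The quantity $\|\zeta_\epsilon\|_T^2=-V(\nu_\epsilon\zeta_\epsilon)$ vanishes at $\epsilon=0$, and also when either message is off. By Lemma 3.2 it is at most $C\epsilon\delta^2$. So (2.5) gives $\mathbb E(U_f^n)^2\le C^n\epsilon\delta^2$ for all $n$.

Therefore $\Xi'(0)\ge\kappa z^2u_j^2-Cz^3\delta^2$. If $\delta\le Lu_j$, a small $z$ depending on $L$ gives $\Xi'(0)\ge\kappa_Lu_j^2$.

Combining this with Step 2 and (5.3), we get
$$\kappa_Lu_j^2\le C\delta\sqrt{\Delta(\Delta+\delta)} .$$
Since $\delta\le Lu_j$, it follows that $u_j\le C_L\Delta$. ∎

### 5.4 Proof of the main result

*Proof of Theorem 1.2.* The upper bound is Theorem 1.1. For the lower bound, let $\eta^{(n)}$ be a minimizer on the uniform grid with spacing $\Delta=1/n$. Then $\Phi(\eta^{(n)})\to P_\infty$.

By (R2), replacing $m$ with $\mathbb E[m\mid w_0]$ changes $\Phi$ by at most $C\,\mathbb E|m-\mathbb E[m\mid w_0]|$. The new message lives on the empty grid. Lemma 5.1 therefore gives $\mathbb E\operatorname{Var}(m\mid w_0)\ge\kappa$ for large $n$. The tilted density is bounded below, and $v$ is a bi-Lipschitz function of $m$. Hence
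$$\sum_ju_j=\mathbb E\,\widetilde{\operatorname{Var}}(v\mid w_0)\ge\kappa .$$

By Lemma 3.1, the levels with $\delta_j>Lu_j$ contribute at most $C/L$ to this sum. Fix $L$ so that they contribute at most half of it. By Proposition 5.3, all the other levels have $u_j\le C/n$.

Pass to a subsequence. The bounded monotone functions $U^2_{T\eta^{(n)}}$ converge almost everywhere to a nondecreasing function $U$. The measures formed by the small jumps converge to a measure $\varrho(s)\,ds$, where
$$0\le\varrho\le C,\qquad\int_0^1\varrho\ge\kappa,\qquad dU\ge\varrho\,ds .$$

Now let $\eta$ be a minimizer on a grid $X$ with at most $r$ points. The function $U^2_{T\eta}$ is constant on each of at most $r+1$ intervals $I$. Put $b_I=\int_I\varrho$. The image of $\varrho\,ds$ under $U$ is dominated by Lebesgue measure. So, for any constant $k$,
$$\int_I(U-k)^2\,ds\ge\kappa\int_I(U-k)^2\varrho\,ds\ge\kappa\,b_I^3 .$$
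Summing over the intervals and using convexity,
$$\|U-U^2_{T\eta}\|_2^2\ge\kappa(r+1)^{-2}.$$

On the other hand, (2.5) and Proposition 5.2, applied to $\eta$ and $\eta^{(n)}$, give in the limit
$$\|U-U^2_{T\eta}\|_2^4\le C\big(P(X)-P_\infty\big).$$
Hence $P(X)-P_\infty\ge\kappa(r+1)^{-4}$ for every such grid. ∎

*Proof of Corollary 1.3.* The first claim follows from Theorem 1.2 and (1.2). For the second, note that $\|q_{\eta_1}-q_{\eta_2}\|_2\le C\|\eta_1-\eta_2\|_T$. By Proposition 5.2, the Parisi functions of the $\eta^{(n)}$ form a Cauchy sequence in $L^2(0,1)$. Call the limit $q_\infty$, apply the proposition to $\eta$ and $\eta^{(n)}$, and let $n\to\infty$. ∎

# Part III. Conclusions

## Conclusions and outlooks

For connectivity three or even, the full-RSB functional of [12] strictly improves on every finite-step approximation throughout the spin glass phase, and the improvement is of exact order $r^{-4}$. This answers the question of [13] in the negative for these connectivities and temperatures. The Parisi functions of $r$-step minimizers with nearly optimal grids converge to a unique limit at rate $O(1/r)$.

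For odd $c\ge5$ we have obtained only the upper bound $O(r^{-3})$. The terms $-V(\bar\mu^{\,c-k}\nu^k)$ with even $k$ are then no longer squares, and we do not know their sign. Our constants depend on the temperature, and we make no claim at zero temperature.

We have not proved that (1.2) is an equality, and none of the results uses this. With such an equality, which is known for Poisson degrees [14, 15], Theorem 1.2 would also give the exact order of the error with respect to the true free energy.
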